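# A short disproof of Haythorpe's conjecture, with a bound independent of the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goedgebeur, Jooken, Lo, Seamone and Zamfirescu disproved, in every degree $d\ge5$, Haythorpe's conjectured lower bound on the number of hamiltonian cycles in a hamiltonian $d$-regular graph. We give a short, self-contained and computer-free proof of their theorem. Its main step adds two vertices to a graph without changing the number of hamiltonian paths. The proof therefore gives more: for fixed $d$, the minimum number of hamiltonian cycles is bounded independently of the order. For $d\ge 5$ the previous upper bounds were exponential.

## 1. Introduction

Graphs are finite and simple, and paths and cycles are counted as undirected subgraphs. Let $h_n(d)$ be the minimum number of hamiltonian cycles in a hamiltonian $d$-regular graph on $n$ vertices. Haythorpe [2] conjectured that, for $d\ge5$ and $n\ge d+3$,
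$$h_n(d)\ \ge\ f(n,d):=(d-1)^2\,[(d-2)!]^{n/(d+1)}.$$
Zamfirescu [6] disproved this for $d\in\{5,6,7\}$. The main theorem of Goedgebeur, Jooken, Lo, Seamone and Zamfirescu disproves it for every $d$.

**Theorem A** ([1, Theorem 1]). *Let $d\ge5$ and $k\ge0$ be integers, and let $n=d^2+d-4+(d+1)k$. Then*
$$h_n(d)\ \le\ 2\,[(d-1)!]^{d-2}\,[(d-2)!]^k\ <\ f(n,d).$$

The proof in [1] has three parts.

1. It constructs a graph for $k=0$.
2. It enlarges that graph by [6, Lemma 2]. This lemma requires four auxiliary cycle counts to vanish and certain 2-factors not to exist, and its proof has five cases.
3. It verifies the second inequality by computer for $5\le d\le59$ and by Stirling's formula for $d\ge60$.

Jooken [3] later gave a shorter way to chain blocks together, and used it with a new block to prove
$$h_n(d)=O(c_d^{\,n}),\qquad c_d=\big((2d-8)\,[(d-4)!]^2\,(d-1)!\big)^{1/(3d+1)}.$$
For example, $c_5\approx1.274$. His comparison with Haythorpe's bound also uses a computer and Stirling's formula. To my knowledge, these are the best previous asymptotic bounds for $d\ge5$. Bounds independent of $n$ were known for $d=3$ and $d=4$; see [5, 6].

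**What is new.** We prove Theorem A in full, without quoting any result on graphs. The enlargement in part 2 is replaced by a two-vertex step that gives a bijection on hamiltonian paths. Part 3 is replaced by the AM–GM inequality and a pairing of factors. Since the new step preserves the count, the factor $[(d-2)!]^k$ disappears.

**Theorem B.** *Let $d\ge5$ and $n\ge d^2+d-4$, with $nd$ even. There is a $d$-regular graph on $n$ vertices with exactly*
$$2p\,[(d-1)!]^{d-2}$$
*hamiltonian cycles, where $p=2$ if $d=5$ and $n\ge28$, and $p=1$ otherwise.*

Two ideas are borrowed. The use of a path forced by near-cliques to absorb spare degree comes from [6] and [1]. In particular, for $n=d^2+d-4$ our graph is the one in [1]. Forcing a route by alternating vertices of high and low degree goes back at least to Sheehan's dense uniquely hamiltonian graphs [4]. The point here is that this can go on indefinitely, with all degrees at most $d$ and with no increase in the total spare degree.

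## 2. The construction

Fix $d\ge5$. A *leaf* is a vertex of degree 1, and the *defect* of a vertex $v$ is $d-\deg v$. A *core* is a connected graph that has maximum degree at most $d$, exactly two leaves, and total defect
$$(d-1)(d-2)+2.$$
The path on $d-1$ vertices is a core. Every hamiltonian path of a core has the two leaves as its ends.

**Lemma 1.** *If a core $Q$ has $m$ vertices and exactly $p$ hamiltonian paths, then some $d$-regular graph on $m+d^2-3$ vertices has exactly $2p\,[(d-1)!]^{d-2}$ hamiltonian cycles.*

*Proof.* Take a path $P$ on $d-1$ new vertices, and number its vertices so that the two ends come first. List the vertices of $Q$, writing each one as many times in a row as its defect. Join the successive entries of the list to the vertices of $P$ numbered $1,2,\dots,d-1,1,2,\dots$.

The list has length $(d-1)(d-2)+2$, so each end of $P$ receives $d-1$ edges and every other vertex of $P$ receives $d-2$. No defect exceeds $d-1$, so no edge is repeated. We obtain a $d$-regular graph $H$ in which both leaves of $Q$ are adjacent to every vertex of $P$.

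A hamiltonian cycle of $H$ containing $P$ consists of $P$, a hamiltonian path of $Q$, and one of the two matchings between their ends. So there are exactly $2p$ such cycles.

Now replace each edge $uv$ of $P$ by a new copy of $K_{d+1}$ minus an edge $u'v'$, together with the edges $uu'$ and $vv'$. The resulting graph is $d$-regular, and its order is
$$m+(d-1)+(d-2)(d+1)=m+d^2-3.$$
Only $uu'$ and $vv'$ leave the copy. So a hamiltonian cycle uses both, and between $u'$ and $v'$ it visits the other $d-1$ vertices of the copy in an arbitrary order. A hamiltonian cycle is therefore given by one of the $2p$ cycles above and one of $(d-1)!$ orders in each of the $d-2$ copies. ∎

**Lemma 2.** *For every $m\ge d-1$ with $md$ even, there is a core on $m$ vertices with exactly $p$ hamiltonian paths, where $p=2$ if $d=5$ and $m\ge6$, and $p=1$ otherwise.*

*Proof.* For $m=d-1$ take a path. For $m\ge d$ we use induction in steps of two, maintaining the following property.

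$(*)$ *There is a vertex of degree 2 or 3, and there is a vertex of degree 3 or 4.*

*The step.* Let $Q$ be a core satisfying $(*)$, with leaves $x$ and $z$. The defects of the non-leaves add up to $(d-2)(d-3)$. Each is at most $d-2$, and the defect of a vertex of degree 3 or 4 lies strictly between $0$ and $d-2$. Hence more than $d-3$ non-leaves have positive defect. Choose a set $S$ of $d-2$ of them that includes a vertex $s$ of degree 2 or 3.

Form $Q'$ by adding a vertex $b$ adjacent to every vertex of $S\cup\{x\}$, and then a leaf $a$ adjacent to $b$. No degree exceeds $d$. We have added two vertices and $d$ edges, so the total defect is unchanged. Thus $Q'$ is a core with leaves $a$ and $z$, and the vertices $x$ and $s$ show that it satisfies $(*)$.

A hamiltonian path of $Q'$ starts with $a,b$ and continues with a hamiltonian path of $Q$. The latter has ends $x$ and $z$, and $b$ is adjacent to $x$ but not to $z$. So $Q'$ and $Q$ have the same number of hamiltonian paths.

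*The start.* Let $m\in\{d,d+1\}$. The path $v_1v_2\dots v_m$ has total defect $m(d-2)+2$. Add chords to it as follows.

- If $m=d$, so that $d\ge 6$ is even, add the $(d-2)/2$ chords $v_2v_4,\ v_2v_5,\dots,v_2v_{d/2+2}$.
- If $m=d+1$, add the $d-2$ chords $v_2v_4,\ v_2v_5,\dots,v_2v_d$ and $v_{d-2}v_d$.

In both cases we get a core with leaves $v_1$ and $v_m$, and the vertices $v_3$ and $v_4$ show that it satisfies $(*)$.

For $d=5$ this core is $K_4$ with pendant edges at two of its vertices, and it has two hamiltonian paths. For $d\ge6$ the vertex $v_3$ has degree 2, so a hamiltonian path begins $v_1v_2v_3$ and uses no chord at $v_2$. If $m=d+1$, it must then use both remaining edges at $v_{d-1}$, which excludes the chord $v_{d-2}v_d$. So $v_1v_2\dots v_m$ is the only hamiltonian path. ∎

*Proof of Theorem B.* Put $m=n-d^2+3\ge d-1$. Since $nd$ and $d(d^2-3)$ are even, so is $md$. Apply Lemma 2 and then Lemma 1. ∎

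## 3. Comparison with Haythorpe's bound

**Lemma 3.** *For every $d\ge5$ we have $2\,[(d-1)!]^{d-2}<f(d^2+d-4,\,d)$.*

*Proof.* Put $t=d-1\ge4$, $F=(t-1)!$ and $L=2t^{t-3}$. After division by $t^2F^{t-1}$, the claim reads $L<F^{2t/(t+2)}$, that is,
$$L\cdot L^{2/t}<F^2 .$$
The AM–GM inequality for the $t$ numbers $1,1,2,t,\dots,t$ gives $L^{1/t}\le t-3+4/t\le t-2$. So it suffices to show that
$$2\,t^{t-3}(t-2)^2\ <\ F^2=\prod_{i=1}^{t-1}i(t-i).$$
For $t=4$ this says $32<36$. For $t\ge5$, the four factors with $i=1,2,t-2,t-1$ have product $4(t-1)^2(t-2)^2>2t^2(t-2)^2$, and each of the other $t-5$ factors is at least $t$. ∎

*Proof of Theorem A.* For $n=d^2+d-4+(d+1)k$ the product $nd$ is even, so Theorem B applies. In it, $p=1$ if $k=0$, and $p\le2$ always. Hence $p\le[(d-2)!]^k$, and Lemma 3 gives
$$h_n(d)\ \le\ 2\,[(d-1)!]^{d-2}\,[(d-2)!]^k\ <\ f(d^2+d-4,\,d)\,[(d-2)!]^k\ =\ f(n,d).\qquad∎$$

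## 4. Remarks

**1. All large orders.** Haythorpe's conjecture fails for every $d\ge5$ and every $n\ge d^2+d-4$ with $nd$ even. When $p=1$ this follows from Theorem B and Lemma 3, because $f$ increases with $n$. When $p=2$ we have $d=5$ and $n\ge28$, and
$$4\cdot24^3=55296<62208=16\cdot6^4\cdot3<16\cdot 6^{14/3}=f(28,5).$$

**2. A shortcut to Theorem A alone.** If Theorem B is not wanted, Lemma 2 can be skipped. Apply Lemma 1 to the path on $d-1$ vertices, and consider the most recently inserted copy of $K_{d+1}-u'v'$. By symmetry, each of its $d-1$ edges at $u'$ lies in a fraction $1/(d-1)$ of the hamiltonian cycles. Replace one of these edges by a further copy, as in Lemma 1. This adds $d+1$ vertices and multiplies the number of hamiltonian cycles by $(d-1)!/(d-1)=(d-2)!$. Doing this $k$ times gives the first inequality of Theorem A, and Lemma 3 gives the second. This is Haythorpe's chain of cliques [2], counted as in [3, Proposition 1].

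**3. Connectivity.** Our graphs have connectivity 2. They do not settle the question of Thomassen and Zamfirescu [5] whether there are infinitely many hamiltonian 5-regular *5-connected* graphs with a bounded number of hamiltonian cycles.

## References

Statement numbers and descriptions of proofs refer to the arXiv versions.

[1] J. Goedgebeur, J. Jooken, O.-H. S. Lo, B. Seamone and C. T. Zamfirescu, Few hamiltonian cycles in graphs with one or two vertex degrees, *Math. Comp.* 93 (2024). arXiv:2211.08105.

[2] M. Haythorpe, On the minimum number of Hamiltonian cycles in regular graphs, *Exp. Math.* 27 (2018), 426–430. arXiv:1608.00713.

[3] J. Jooken, Improved asymptotic upper bounds for the minimum number of pairwise distinct longest cycles in regular graphs, arXiv:2310.17469 (2023).

[4] J. Sheehan, Graphs with exactly one Hamiltonian circuit, *J. Graph Theory* 1 (1977), 37–43.

[5] C. Thomassen and C. T. Zamfirescu, 4-regular 4-connected Hamiltonian graphs with a bounded number of Hamiltonian cycles, *Australas. J. Combin.* 81 (2021), 334–338.

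[6] C. T. Zamfirescu, Regular graphs with few longest cycles, *SIAM J. Discrete Math.* 36 (2022), 755–776. arXiv:2104.10020.
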